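\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\claim}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\title{Threshold and Time Scales for Soliton Trapping\\ in a Disordered Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The motion of a slow Ablowitz-Ladik soliton of mass $2\mu_0$ in a bounded random potential of strength $W$ is analyzed rigorously. Simulations have suggested that a soliton is first reflected after a time $T_c\propto W^{-2}$. We prove that slow solitons do not obey this law, and that their motion is governed by the sharp energy threshold $\mu_0W$. Below the threshold the soliton is almost surely confined for all times. Above it, for velocities up to order $1/\ln(1/W)$, one has $T_c\ge cW^{-\eta}$, where $\eta\ge13/6$ for every mass and $\eta$ grows like $\cosh\mu_0$. If the soliton starts in a short clean stretch of the lattice, $T_c$ is exponentially large in the inverse velocity, and the bound reaches $\exp(cW^{-1/2})$. The lower bounds hold for every realization of the potential.

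\medskip\noindent\emph{PACS number(s)}: 05.45.Yv, 42.65.Tg

\noindent\emph{Keywords}: Ablowitz-Ladik model; disorder; trapping time; adiabatic invariant
\end{abstract}

\head{I. INTRODUCTION}

A soliton is held together by nonlinearity, while a random potential scatters it and makes it radiate. It is natural to ask how long it keeps moving. For the continuous nonlinear Schr\"odinger equation (NLSE), Bronski \cite{Bronski} and Garnier \cite{Garnier1} found that a heavy soliton keeps most of its mass and loses its velocity very slowly. On a lattice the question is best posed for the Ablowitz-Ladik (AL) model \cite{AL}, whose solitons move freely when there is no disorder.

With an on-site potential the AL model reads
\begin{equation}
i\dot\psi_n=-(1+|\psi_n|^2)(\Delta\psi)_n+Wb_n\psi_n,\qquad(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1},\label{model}
\end{equation}
where $|b_n|\le\frac12$. In the random model the $b_n$ are independent and uniform on $[-\frac12,\frac12]$. Put $m_n=\ln(1+|\psi_n|^2)$ and $Q=\sum_n\bar\psi_n\psi_{n+1}$. The mass and the energy,
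\begin{equation}
M=\sum_nm_n,\qquad H=-2\re Q+W\sum_nb_nm_n,
\end{equation}
are conserved, and solutions in $\ell^2$ are global. The momentum is $P=2\im Q$. For $W=0$ there is a soliton with parameters $y=(\mu,k,x,\alpha)$,
\begin{align}
&S_n(y)=\frac{\sinh\mu}{\cosh[\mu(n-x)]}\,e^{ik(n-x)+i\alpha},\\
&\dot x=v=\frac{2\sinh\mu}{\mu}\sin k,\qquad\dot\alpha=\omega=2\cosh\mu\cos k+kv.\label{free}
\end{align}
It has $M=2\mu$ and $Q=2e^{ik}\sinh\mu$.

Garnier \cite{Garnier2} used perturbation theory of the inverse scattering transform to derive effective equations for $\mu$ and $k$ on the time scale $W^{-2}$. Sun, Fishman and Soffer \cite{SFS} observed numerically that a soliton with $\mu=1$ and $v=1$ is eventually reflected and trapped. They fitted the time of the first reflection by $W^{-\eta}$ with $\eta=2.32\pm0.41$, and from a collapse of data for $0.06\le W\le0.1$ they proposed
\begin{equation}
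T_c\propto W^{-2}.\label{law}
\end{equation}
They also noticed that this law appears to fail at weaker disorder. In \cite{SFS2} they described slow solitons by an effective potential in the adiabatic approximation.

Rigorous work has mostly concerned slowly varying potentials \cite{FGJS,AS}. The result closest to ours is that of Bambusi and Maspero \cite{BM}. For the three-dimensional NLSE with a small rapidly decaying potential, they proved that the mechanical energy of a slow soliton is frozen for arbitrary polynomial times. Their proof uses the escape of the radiation to infinity. This is not available for (\ref{model}), where the potential does not decay and localizes all linear waves. For solitary waves in a random Fermi-Pasta-Ulam-Tsingou lattice, control up to the analog of the time $W^{-2}$ is posed as an open problem in \cite{HMWW}. We know of no published rigorous description of a moving soliton of (\ref{model}) on that time scale.

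Here we go beyond that time scale for slow solitons, and show that for them (\ref{law}) is false. We also prove that trapping can be permanent and find its exact threshold. The main idea is that the radiation need not escape, because its mass is an adiabatic invariant.

Several known tools are used. The confinement proof completes a square in the manner of Bogomol'nyi \cite{Bog}, and is related to the self-trapping argument of \cite{KKFA}. B\"acklund transformations of the AL model are classical (see \cite{Vek}), and they were used for the stability of NLSE solitons in \cite{MP}. The averaging follows the ideas of \cite{Nei,BGG,KW}. The loop invariant is due to Kruskal \cite{Kru}, and it was applied to the stability of slow manifolds in \cite{BH}. The versions needed here are proved in full.

\head{II. SLOW SOLITON IN A DISORDERED LATTICE}

In this section we state the results. We start from the exact soliton
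\begin{equation}
\psi(0)=S(\mu_0,k_0,x_0,0),\qquad k_0>0.\label{init}
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $\mu_0$, as do the constants in $O(\cdot)$. The norms of $\ell^2$ and $\ell^\infty$ are written $\|\cdot\|$ and $\|\cdot\|_\infty$.

Since $\dot m_n=j_{n-1}-j_n$ with $j_n=2\im\bar\psi_n\psi_{n+1}$, the center of mass has velocity $P/M$. We therefore define
\begin{equation}
T_c=\inf\{t>0:\ P(t)\le0\}.
\end{equation}
The effective potential and the mechanical energy are
\begin{align}
&V(x)=W\sum_nb_n\ln\Big(1+\frac{\sinh^2\mu_0}{\cosh^2[\mu_0(n-x)]}\Big),\\
&\mathcal E(k,x)=4\sinh\mu_0\,(1-\cos k)+V(x).
\end{align}
Up to normalization and an additive constant, $V$ is the potential of \cite{SFS2}. The logarithms sum to $2\mu_0$, so $|V|\le\mu_0W$. We set
\begin{equation}
E=\mathcal E(k_0,x_0)=H+4\sinh\mu_0,\qquad E_c=\mu_0W,\qquad h=k_0+\sqrt W.
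\end{equation}
There are three cases, distinguished by $E$ and by the place where the soliton starts.

\head{A. The regime $E<E_c$}

This case needs no perturbation theory.

\claim{Theorem 1} \emph{Let the $b_n$ be independent and uniform, and let
\begin{equation}
0<\mu_0W\le2\sinh\mu_0-4\sinh(\mu_0/2).\label{Wrange}
\end{equation}
Almost surely the following holds for every $\ell^2$ solution with $M=2\mu_0$ and $H+4\sinh\mu_0<E_c$. There are integers $n_\pm$ such that, for all $t$,
\[
\sum_{n>n_+}m_n(t)<\mu_0,\qquad\sum_{n<n_-}m_n(t)<\mu_0.
\]
Thus the median of the mass stays in a bounded interval forever.}

\medskip\noindent\emph{Proof.} For any $\psi\in\ell^2$ let $A_n=\exp(M/2-\sum_{j<n}m_j)$. Then $A_{n+1}|\psi_n|^2=A_n-A_{n+1}$ and $A_n^{-1}|\psi_n|^2=A_{n+1}^{-1}-A_n^{-1}$. Summing, we find
\begin{equation}
4\sinh(M/2)-2\re Q=\sum_nA_n^{-1}|\psi_n-A_n\psi_{n-1}|^2\ge0.\label{bog}
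\end{equation}

Almost surely, for every $L\in\mathbb N$, there are blocks $[n_+-L,n_++L]$ arbitrarily far to the right on which $b_n\ge\frac12-\frac1L$. Choose one for which the mass in $n>n_+$ is initially less than $\mu_0$. Suppose that at some time this mass equals $\mu_0$.

On each side of $n_+$ the block contains a site with $m_n\le2\mu_0/L$. Setting $\psi$ to zero at these two sites changes $M$ and $H$ by $O(L^{-1/2})$ and cuts $\psi$ into three decoupled pieces. The outer pieces have masses $2a$ and $2a'$ with $a,a'\le\mu_0/2$, and the middle piece lies in the block. Applying (\ref{bog}) to each piece gives $H+4\sinh\mu_0\ge f(a,a')-CL^{-1/2}$, where
\[
f=4\big[\sinh\mu_0-\sinh a-\sinh a'-\sinh(\mu_0-a-a')\big]+W(\mu_0-2a-2a').
\]
The function $f$ is concave on $[0,\mu_0/2]^2$. Its values at the corners are $\mu_0W$, $d$, $d$ and $d-\mu_0W$, with $d=4\sinh\mu_0-8\sinh(\mu_0/2)$. By (\ref{Wrange}), $f\ge\mu_0W$. For large $L$ this contradicts the assumption on $H$. The left side is treated in the same way. \hfill$\square$

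\medskip
For $\mu_0=1$, condition (\ref{Wrange}) allows all $W\le0.266$. It also covers the heavy soliton simulated in \cite{SFS}, with $\mu_0=3$, $v=1$ and $W=0.1$. Its kinetic energy is about $0.45$, while $V(x_0)$ ranges over $[-0.3,0.3]$ and $E_c=0.3$. With positive probability that soliton is therefore confined forever.

\head{B. The regime $E>E_c$}

Let $r$ be the largest even integer smaller than $\cosh\mu_0+1$, so that $r\ge2$. Define
\begin{equation}
\eta=\begin{cases}13/6&\text{if }\cosh\mu_0\le3\quad(r=2),\\ r&\text{if }\cosh\mu_0>3\quad(r\ge4).\end{cases}
\end{equation}

\claim{Theorem 2} \emph{For every $\mu_0>0$ there are $c,C>0$ with the following property. Let $|b_n|\le\frac12$ be arbitrary, and assume $0<W\le c$, $h\le c/\ln(1/W)$ and $E\ge E_c+CW^2$. Then the solution with initial condition (\ref{init}) has
\begin{equation}
T_c\ge cW^{-\eta}.
\end{equation}
Moreover, up to the time $cW^{-\eta}$ there are parameters $y(t)$ such that
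\begin{equation}
\dot x>0,\qquad\|\psi-S(y)\|\le CW,\qquad|\mu-\mu_0|+|\mathcal E(k,x)-E|\le CW^2.\label{particle}
\end{equation}}

In particular $W^2T_c\to\infty$ as $W\to0$, uniformly over all realizations, whenever $C\sqrt W\le k_0\le c/\ln(1/W)$. No single power of $W$ can replace (\ref{law}), because $\eta\ge\cosh\mu_0-1$. For example, $\mu_0=3$ gives $\eta=10$. Theorems 1 and 2 locate the threshold to within $O(W^2)$.

\head{C. The regime $E>E_c$ with a clean start}

The bound of Theorem 2 is limited by the radiation of size $W$ that the exact soliton emits as it adjusts to the potential. A soliton that enters the disorder from a clean region emits almost none.

\claim{Theorem 3} \emph{For every $\mu_0>0$ there are $c,C>0$ with the following property. Assume $W>0$, $h\le c$ and $E\ge E_c+CW^2$. Let $b_n=0$ for $|n-x_0|\le1/h$, with $|b_n|\le\frac12$ arbitrary elsewhere. Then
\begin{equation}
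T_c\ge e^{c/h},
\end{equation}
and (\ref{particle}) holds up to the time $e^{c/h}$.}

\medskip
As an illustration take $k_0=\kappa\sqrt W$ with $\kappa$ fixed and $W$ small. If $2\kappa^2\sinh\mu_0>\mu_0$, there is no reflection before the time $\exp[c\,W^{-1/2}/(1+\kappa)]$. If $2\kappa^2\sinh\mu_0<\mu_0$, the soliton is almost surely confined, since a finite clean stretch does not affect the proof of Theorem 1.

\head{III. PARTICLE DESCRIPTION AND AN ADIABATIC INVARIANT}

In this section we separate the soliton from the radiation and show that the mass of the radiation is almost conserved.

The vector field $X$ of (\ref{model}) satisfies $\Omega(X,\cdot)=dH$, where $\Omega$ is the closed form
\[
\Omega(a,a')=2\sum_n\frac{\im(\bar a_na_n')}{1+|\psi_n|^2}.
\]
We write $\langle a,a'\rangle=\sum\bar a_na_n'$. Real-analytic functions of a sequence $\xi$ are continued to the complex domain by treating $\xi$ and $\bar\xi$ as independent. The norm of $\xi$ then means the larger of the two norms. The following coordinates are constructed in Appendix~A.

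\claim{Proposition 1} \emph{There is a real-analytic map $\mathcal B(y,\xi)\in\ell^2$, defined for $(\mu,k)$ near $(\mu_0,0)$, all real $x,\alpha$ and small $\xi\in\ell^2$, such that $\mathcal B(y,0)=S(y)$ and:}

\emph{(i) The change $(\alpha,\xi)\to(\alpha+\theta,e^{i\theta}\xi)$ multiplies $\mathcal B$ by $e^{i\theta}$. The derivative $D\mathcal B$ is invertible. Both $\mathcal B$ and $(D\mathcal B)^{-1}$ are bounded and analytic in a complex neighborhood whose size does not depend on $x$.}

\emph{(ii) $M(\mathcal B)=2\mu+M(\xi)$ and $Q(\mathcal B)=2e^{ik}\sinh\mu+Q(\xi)$.}

\emph{(iii) If $\xi$ solves (\ref{model}) with $W=0$, $\mu$ and $k$ are constant, and $x,\alpha$ obey (\ref{free}), then $\mathcal B(y,\xi)$ solves (\ref{model}) with $W=0$.}

\emph{(iv) At $\xi=0$ the pullback of $\Omega$, restricted to the $\xi$ directions, is $2\im\langle a,a'\rangle$.}

\medskip
Put $\zeta=e^{-i\alpha}\xi$ and $Z=(y,\zeta)$. Equation (\ref{model}) becomes $\dot Z=X=X_0+WX_1$, where $X_0$ is the field
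\begin{equation}
\dot\mu=\dot k=0,\quad\dot x=v,\quad\dot\alpha=\omega,\quad\dot\zeta=i(1+|\zeta|^2)\Delta\zeta-i\omega\zeta,\label{X0}
\end{equation}
and $X_1$ is the pullback of $(-ib_n\psi_n)_n$. By (i), $X_1$ is independent of $\alpha$, and it is bounded and analytic uniformly in $x$ and in the potential. Superscripts will denote components of vector fields.

The field $X_0$ commutes with the rotations $R_\theta(y,\zeta)=(y,e^{i\theta}\zeta)$ of the radiation. The \emph{non-invariant part} of a vector field is the field minus its average over these rotations. Linear waves have frequencies in $[-2,2]$, while the phase of a slow soliton turns at a rate close to $2\cosh\mu_0$. For this reason non-invariant terms involving at most $r$ waves are not resonant. They are removed in Appendix~B, with the following result.

\claim{Proposition 2} \emph{There are $\rho,h_0>0$ such that, for any $h$ with $\sqrt W\le h\le h_0$, there is a real change of variables $\Phi=\mathrm{id}+\phi$ on
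\[
|\mu-\mu_0|<h,\quad|k|<h,\quad x,\alpha\in\mathbb R,\quad\|\zeta\|<\rho/2,
\]
with the properties below. Here $\phi$ is independent of $\alpha$ and polynomial of degree at most $r-1$ in $(\zeta,\bar\zeta)$, and $X^\phi=(I+D\phi)^{-1}X\circ\Phi$ is the field in the new variables.}

\emph{(a) $\phi$ and $\partial_\zeta\phi$ are $O(W)$, $D\phi=O(W/h)$, and $X^\phi=X_0+O(W)$. These bounds also hold for complex $\zeta$ with $\|\zeta\|<\rho$.}

\emph{(b) Let $Y$ be the non-invariant part of $X^\phi$. Its Taylor terms of degree less than $r$ in $(\zeta,\bar\zeta)$ are $O(We^{-c/h})$, and the rest is $O(W\|\zeta\|^r)$.}

\emph{(c) $\|\phi^\zeta(y,0)\|\le CW\sum_n|b_n|e^{-\mu_0|n-x|/2}$.}

\medskip
For the rest of this section $Z=(y,\zeta)$ denotes the new variables. Let $\hat\Omega$ and $\hat H$ be $\Omega$ and $H$ in these variables. The form $\hat\Omega$ is bounded and Lipschitz in $\zeta$. Define
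\begin{equation}
N(Z)=\frac1{2\pi}\int_{\{(y,z\zeta):\ |z|\le1\}}\hat\Omega.
\end{equation}
By Proposition 1(iv) and Proposition 2(a), the restriction of $\hat\Omega$ to the $\zeta$ directions is
\begin{equation}
\hat\Omega(a,a')=2\im\langle a,a'\rangle+O(W+\|\zeta\|)\,\|a\|\,\|a'\|.\label{form}
\end{equation}
Hence
\begin{equation}
N=\|\zeta\|^2\,[1+O(W+\|\zeta\|)],\label{Nsize}
\end{equation}
and $N$ measures the mass of the radiation.

Since $\hat\Omega$ is closed, Stokes' theorem expresses $\dot N$ as the average over $\theta$ of
\[
\hat\Omega_{R_\theta Z}\big(R_\theta X^\phi(Z),\,\partial_\theta R_\theta Z\big).
\]
If $R_\theta X^\phi(Z)$ is replaced by $X^\phi(R_\theta Z)$, this expression becomes $\partial_\theta\hat H(R_\theta Z)$, whose average is zero. The invariant part of $X^\phi$ cancels in the difference, so
\begin{equation}
\dot N=\frac1{2\pi}\int_0^{2\pi}\hat\Omega_{R_\theta Z}\big(R_\theta Y(Z)-Y(R_\theta Z),\,\partial_\theta R_\theta Z\big)\,d\theta.\label{loop}
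\end{equation}
As $\partial_\theta R_\theta Z$ has norm $\|\zeta\|$, Proposition 2(b) gives
\begin{equation}
|\dot N|\le CW\|\zeta\|\big(e^{-c/h}+\|\zeta\|^r\big).\label{Ndot}
\end{equation}
For $r=2$ this leads only to the time $W^{-2}$. Appendix~C shows that the cubic term is smaller when the radiation is spread out:
\begin{equation}
|\dot N|\le CW\|\zeta\|\big(e^{-c/h}+\|\zeta\|_\infty\|\zeta\|+W^{1/2}\|\zeta\|^2+\|\zeta\|^3\big)\qquad(r=2).\label{Ndot2}
\end{equation}

\head{IV. LOWER BOUNDS ON THE TRAPPING TIME $T_c$}

In this section we prove Theorems 2 and 3. We use Proposition 2 with $C_0h$ in place of $h$, where $C_0\ge1$ is fixed below. This only changes the constant $c$. The new variables now carry a prime, so that $Z=\Phi(Z')$.

The initial point $Z'(0)$ solves $Z'=(y_0,0)-\phi(Z')$, where $y_0=(\mu_0,k_0,x_0,0)$. This is a contraction, and it gives $\|\zeta'(0)\|\le C_1W$ for a constant $C_1$. Let $T$ be the first time at which either $\|\zeta'\|=4C_1W$ or $\max(|\mu'-\mu_0|,|k'|)=C_0h$. If there is no such time, put $T=\infty$.

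\medskip\noindent\emph{No reflection before $T$.} On $[0,T]$ we have $\|\zeta\|\le CW$, and so $\|\psi-S(y)\|\le CW$. Proposition 1(ii) and conservation of mass give $|\mu-\mu_0|\le CW^2$. It follows that $W\sum b_nm_n=V(x)+O(W^2)$. Conservation of energy then gives
\[
|\mathcal E(k,x)-E|\le C_2W^2
\]
for a constant $C_2$. Since $|V|\le E_c$,
\begin{equation}
E-E_c-C_2W^2\le4\sinh\mu_0\,(1-\cos k)\le E+E_c+C_2W^2.\label{kbounds}
\end{equation}
For small $W$ the right side is at most $2k_0^2\sinh\mu_0+3\mu_0W$. Hence $|k|\le C_0h/2$ for a suitable $C_0$ depending only on $\mu_0$. The second alternative in the definition of $T$ therefore cannot occur.

Now take the constant in the hypothesis $E\ge E_c+CW^2$ large. The left inequality in (\ref{kbounds}) and continuity keep $k$ above a large multiple of $W$. Consequently
\[
P=4\sinh\mu\sin k+O(W^2)>0,\qquad\dot x=v+O(W)>0.
\]
Thus $T_c\ge T$, and (\ref{particle}) holds on $[0,T]$. It remains to bound $T$ from below. If $T$ is finite, (\ref{Nsize}) shows that
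\begin{equation}
N(T)-N(0)\ge cW^2.\label{exit}
\end{equation}

\noindent\emph{Proof of Theorem 2.} The assumption on $h$ makes the exponential in (\ref{Ndot}) and (\ref{Ndot2}) at most $W^{r+1}$. Then (\ref{Ndot}) gives $|\dot N|\le CW^{r+2}$ on $[0,T]$, and (\ref{exit}) gives $T\ge cW^{-r}$. This settles the case $r\ge4$.

For $r=2$ we use the dispersion of the radiation over intervals of length $1/W$. The free lattice propagator satisfies \cite{SK}
\[
\|e^{it\Delta}\|_{\ell^1\to\ell^\infty}\le C|t|^{-1/3}.
\]
If $\|g(t)\|_{\ell^1}\le1$, it follows that
\[
\Big\|\int_0^\tau e^{-it\Delta}g(t)\,dt\Big\|^2\le C\int_0^\tau\!\!\int_0^\tau|t-s|^{-1/3}\,dt\,ds\le C\tau^{5/3}.
\]
By duality,
\begin{equation}
\int_0^\tau\|e^{it\Delta}f\|_\infty\,dt\le C\tau^{5/6}\|f\|.\label{disp}
\end{equation}
The value of $(X^\phi)^\zeta$ at $\zeta'=0$ is non-invariant. Proposition 2(a,b) therefore gives
\[
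\dot\zeta'=i(\Delta-\omega)\zeta'+e,\qquad\|e\|\le C\big(\|\zeta'\|^3+W\|\zeta'\|+We^{-c/h}\big)\le CW^2.
\]
The real number $\omega(t)$ only produces an overall phase. By Duhamel's formula and (\ref{disp}), the integral of $\|\zeta'\|_\infty$ over any subinterval of $[0,T]$ of length at most $1/W$ is bounded by $CW^{-5/6}\,W$. Hence
\[
\int_0^T\|\zeta'\|_\infty\,dt\le C(T+W^{-1})W^{7/6}.
\]
Inserting this in (\ref{Ndot2}) we obtain
\[
N(T)-N(0)\le C(T+W^{-1})W^{25/6}.
\]
Comparison with (\ref{exit}) yields $T\ge cW^{-13/6}$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} At $t=0$ we have $\zeta'+\phi^\zeta(y',\zeta')=0$. By Proposition 2(a,c) and the assumption on $b_n$,
\[
\|\zeta'(0)\|\le2\|\phi^\zeta(y',0)\|\le CWe^{-c/h}.
\]
Since $r\ge2$, (\ref{Ndot}) gives
\[
\frac{d}{dt}\sqrt N\le CW(e^{-c/h}+N)
\]
wherever $N>0$. We may use the same $c$ in both estimates. As long as $\sqrt N\le We^{-c/(2h)}$, we have $N\le e^{-c/h}$, and therefore
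\[
\sqrt{N(t)}\le CWe^{-c/h}(1+t).
\]
For small $h$ the right side stays below $We^{-c/(2h)}$ until $t=e^{c/(3h)}$. By (\ref{exit}), $T$ is larger than this time. \hfill$\square$

\head{V. SUMMARY AND CONCLUSIONS}

We studied the trapping of a slow AL soliton by a bounded potential. Its motion changes sharply at the energy $E_c=\mu_0W$. Below this energy, the mass is almost surely confined for all times, for an explicit range of $W$. Above it, the soliton behaves as a particle whose mechanical energy in the potential $V$ is conserved to within $O(W^2)$. It is not reflected on the time scale $W^{-2}$, whatever its mass and whatever the realization. After a clean start it is not reflected for an exponentially long time. The law (\ref{law}) therefore cannot hold for slow solitons. This agrees with the departure from it that was noticed in \cite{SFS} at weak disorder.

The results have two limitations. First, Theorem 2 requires $k_0\le c/\ln(1/W)$, and its constants are not explicit. It does not settle the limit $W\to0$ at fixed velocity, and it does not contradict the simulations of \cite{SFS} at $v=1$. There the soliton first sheds a finite part of its mass, and this radiation is not controlled by our estimates. Second, above the threshold we prove only lower bounds on $T_c$. We do not claim that the exponents $\eta$ are optimal.

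\head{Appendix A}

In this appendix we prove Proposition 1.

\medskip\noindent\emph{1. The map.} Put $\lambda=e^{\mu+ik}$ and consider
\begin{equation}
\Psi_{n+1}=\mathsf L_n\Psi_n,\qquad\mathsf L_n=\begin{pmatrix}\lambda&\lambda\xi_n\\-\bar\xi_n&1\end{pmatrix}.\tag{A.1}
\end{equation}
Two solutions are $\Psi_n^+=\lambda^n(F_n,G_n)$ and $\Psi_n^-=(\tilde F_n,\tilde G_n)$, where
\begin{align*}
&F_n=1+\sum_{j<n}\xi_jG_j,&&G_n=-\sum_{j\ge1}\lambda^{-j}\bar\xi_{n-j}F_{n-j},\\
&\tilde G_n=1+\sum_{j\ge n}\bar\xi_j\tilde F_j,&&\tilde F_n=-\sum_{j\ge0}\lambda^{-j}\xi_{n+j}\tilde G_{n+j}.
\end{align*}
Since $|\lambda|>1$, for small $\|\xi\|$ these equations are solved by convergent Neumann series, analytic in $(\lambda,\xi)$. The sequences $F,\tilde G$ are even in $\xi$ and equal $1+O(\|\xi\|^2)$ in $\ell^\infty$. The sequences $G,\tilde F$ are odd in $\xi$. They are $O(\|\xi\|)$ in $\ell^2$ and $O(\|\xi\|_\infty)$ in $\ell^\infty$.

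The ratio of the components of a solution of (A.1) satisfies
\begin{equation}
u_{n+1}=\lambda\,\mathcal M_{\xi_n}(u_n),\qquad\mathcal M_\xi(u)=\frac{u+\xi}{1-\bar\xi u}.\tag{A.2}
\end{equation}
We choose
\begin{equation}
u_n=\frac{s_nF_n+\tilde F_n}{s_nG_n+\tilde G_n},\qquad s_n=e^{(\mu+ik)(n-x)+i\alpha},\tag{A.3}
\end{equation}
and define $\psi=\mathcal B(y,\xi)$ by
\begin{equation}
\psi_n=\gamma_n+A_n\xi_n,\qquad\gamma_n=\frac{2\sinh\mu\;u_n}{1+|u_n|^2},\qquad A_n=\frac{e^\mu+e^{-\mu}|u_n|^2}{1+|u_n|^2}.\tag{A.4}
\end{equation}
For $\xi=0$ we have $u=s$ and $\psi=S(y)$. For $0\le x\le1$ the sequences $(u_n)_{n\le0}$ and $(1/u_n)_{n\ge1}$ are analytic in $(y,\xi)$ with values in $\ell^2$. Since $\gamma_n$ and $A_n$ are regular in both $u_n$ and $1/u_n$, the map $\mathcal B$ is analytic. The parities noted above also give, for complex $\xi$,
\begin{equation}
\|\mathcal B(y,\xi)-\mathcal B(y,-\xi)\|_\infty\le C\|\xi\|_\infty.\tag{A.5}
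\end{equation}

The construction commutes with lattice shifts, which change $x$ by an integer, and with multiplication by $e^{i\theta}$. Bounds obtained on the compact set $0\le x\le1$, $\alpha=0$ are therefore uniform. It also commutes with the boost $(\psi_n,\xi_n,s_n)\to e^{i\kappa n}(\psi_n,\xi_n,s_n)$, $k\to k+\kappa$.

\medskip\noindent\emph{2. Proof of (ii).} We compute where the denominators do not vanish. The final identities are analytic in $(y,\xi)$ and so hold everywhere. Put $p_n=e^{-\mu}u_n$ and $\nu=e^{-\mu+ik}$. From (A.4), $A_n=e^\mu(1+|p_n|^2)/(1+|u_n|^2)$ and
\begin{equation}
p_n+\psi_n=A_n(u_n+\xi_n),\qquad1-\bar\psi_np_n=e^{-\mu}A_n(1-\bar\xi_nu_n).\tag{A.6}
\end{equation}
Thus $\mathcal M_{\psi_n}(p_n)=e^\mu\mathcal M_{\xi_n}(u_n)$, and (A.2) is equivalent to
\begin{equation}
p_{n+1}=\nu\,\mathcal M_{\psi_n}(p_n).\tag{A.7}
\end{equation}
For $w=\mathcal M_\xi(u)$ one has the elementary identities
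\[
1+|w|^2=\frac{(1+|u|^2)(1+|\xi|^2)}{|1-\bar\xi u|^2},\qquad\frac{w-\xi}{1+|w|^2}=\frac{u(1-\xi\bar u)}{1+|u|^2}.
\]
Apply them to $(u_n,\xi_n)$, with $w=u_{n+1}/\lambda$, and to $(p_n,\psi_n)$, with $e^\mu w$ in place of $w$. Use (A.6) and $A_{n+1}=e^\mu(1+|w|^2)/(1+e^{2\mu}|w|^2)$. The first identity gives
\begin{equation}
A_{n+1}(1+|\psi_n|^2)=A_n(1+|\xi_n|^2).\tag{A.8}
\end{equation}
The second gives $A_{n+1}(e^\mu w-\psi_n)=w-\xi_n$, that is,
\begin{equation}
\gamma_{n+1}=e^{ik}(A_{n+1}\psi_n-\xi_n).\tag{A.9}
\end{equation}
As $A_n\to e^{\pm\mu}$ for $n\to\mp\infty$, (A.8) proves the formula for $M$. From (A.4) and (A.9),
\[
\psi_n\bar\psi_{n-1}-\xi_n\bar\xi_{n-1}=\big(e^{ik}\psi_n\bar\gamma_n+\gamma_n\bar\xi_{n-1}\big)/A_n.
\]
Sum over $n$, shift the index in the last term, and use (A.4), (A.9) and (A.8) again:
\[
Q(\psi)-Q(\xi)=e^{ik}\sum_n\Big(\frac{|\psi_n|^2}{A_n}-\frac{|\xi_n|^2}{A_{n+1}}\Big)=e^{ik}\sum_n\Big(\frac1{A_{n+1}}-\frac1{A_n}\Big)=2e^{ik}\sinh\mu.
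\]

\noindent\emph{3. Proof of (iii).} Multiplying the matrices shows that the AL equation for $\xi$ is the zero-curvature relation $\dot{\mathsf L}_n=\mathsf T_{n+1}\mathsf L_n-\mathsf L_n\mathsf T_n$, with
\[
\mathsf T_n=i\begin{pmatrix}\lambda+\xi_n\bar\xi_{n-1}&\lambda\xi_n-\xi_{n-1}\\\lambda^{-1}\bar\xi_n-\bar\xi_{n-1}&-\lambda^{-1}-\bar\xi_n\xi_{n-1}\end{pmatrix}.
\]
Hence $\dot\Psi^\pm-\mathsf T\Psi^\pm$ solve (A.1). Their behavior as $n\to\mp\infty$ identifies them as $-i\lambda\Psi^+$ and $i\lambda^{-1}\Psi^-$. Equations (\ref{free}) say that $\dot s_n=i(\lambda+\lambda^{-1})s_n$. So $u$ is the ratio of the components of a solution of $\dot\Psi=\mathsf T\Psi$, and
\begin{equation}
-i\dot u_n=(u_n+\xi_n)(\lambda+\bar\xi_{n-1}u_n)+(\lambda^{-1}u_n-\xi_{n-1})(1-\bar\xi_nu_n).\tag{A.10}
\end{equation}
By (A.2), the right side equals $D_n(u_{n+1}+u_{n-1})$, where
\[
D_n=(1+|\xi_{n-1}|^2)\,\frac{1-\bar\xi_nu_n}{1-\bar\xi_{n-1}u_{n-1}}.
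\]
By (A.6) and (A.8), $D_n$ is unchanged when $(u,\xi)$ is replaced by $(p,\psi)$. Therefore $(p,\psi,\nu)$ satisfies (A.10) as well.

Let $d_n=\dot\psi_n-i(1+|\psi_n|^2)(\Delta\psi)_n$. Differentiate (A.7) in time. By the zero-curvature relation all terms cancel except those containing $d_n$, which leaves
\[
d_n+\nu^{-1}p_np_{n+1}\bar d_n=0.
\]
So $d_n=0$ wherever $|p_np_{n+1}|\ne|\nu|$. For each $n$ this includes an open set of $(y,\xi)$. Since $d_n$ is analytic in $(y,\xi)$, it vanishes identically.

\medskip\noindent\emph{4. Proof of (i).} It remains to construct a local inverse near $S=S(\mu_0,0,x,0)$ with $0\le x\le1$. Given $\psi$, we solve (A.7) for $\nu$ and for the sequence $q$ defined by $q_n=p_n$ for $n\le0$ and $q_n=1/p_n$ for $n\ge1$. At $\psi=S$ a solution is $\nu=e^{-\mu_0}$, $p_n=e^{\mu_0(n-x-1)}$. There $p_n$, $\psi_n$ and $1-\psi_np_n$ are positive. Near this point, (A.7) solved for $q_{n+1}$ is an analytic equation both in $\ell^2$ and in $\ell^\infty$.

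In the linearized recursion the coefficient of $\delta q_n$ never vanishes, and it tends to $e^{\mp\mu_0}$ as $n\to\mp\infty$. For any forcing and any $\delta\nu$, the equations with $n\ne0$ thus determine a unique bounded $\delta q$, in the same space as the forcing. The equation with $n=0$ is then one linear equation for $\delta\nu$.

To check that its coefficient is not zero, take no forcing and $\delta\nu=\nu$. The ratios $\vartheta_n=\delta p_n/p_n$ obey
\[
\vartheta_{n+1}=t_n\vartheta_n+1,\qquad t_n=\frac{(1+\psi_n^2)p_n}{(1-\psi_np_n)(p_n+\psi_n)}>0,
\]
and $t_n\to e^{\mp2\mu_0}$ as $n\to\mp\infty$. The two half-lines give
\[
\vartheta_0=1+t_{-1}+t_{-1}t_{-2}+\dots>0,\qquad\vartheta_1=-t_1^{-1}-(t_1t_2)^{-1}-\dots<0.
\]
Hence $\vartheta_1-t_0\vartheta_0-1\ne0$, as required.

By the implicit function theorem, $\nu$ and $q$ are locally unique analytic functions of $\psi$, both in $\ell^2$ and in $\ell^\infty$. They give $\mu$, $k$ and $u=e^\mu p$. Then (A.4) gives $\xi$, and (A.3) at $n=0$ gives $s_0$ and hence $x$ and $\alpha$. By the equivalence of (A.2) and (A.7), and by local uniqueness, this is a two-sided inverse of $\mathcal B$. We record for Appendix~C that $\mu=-\ln|\nu|$ is analytic on an $\ell^\infty$ neighborhood of $S$.

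\medskip\noindent\emph{5. Proof of (iv).} Fix $y$ with $k=0$, and consider the Hamiltonian $-2\re Q+2M\cosh\mu$, with the coefficient $\cosh\mu$ held fixed. By (i) and (iii), its flow leaves $y$ fixed, and $\xi$ moves by the flow of the same Hamiltonian. By (ii), its value at $\mathcal B(y,\xi)$ differs from its value at $\xi$ by a constant. So the pullback of $\Omega$ to this fiber and the form $\Omega$ at $\xi$ agree when contracted with the vector field of this flow.

The linearization of that field at $\xi=0$ is $i(\Delta-2\cosh\mu)$, which is invertible. The two forms therefore coincide at $\xi=0$. The boost preserves $\Omega$ and acts unitarily on $\xi$, which extends the result to $k\ne0$.

\head{Appendix B}

In this appendix we prove Proposition 2. Fix a real $x_*$ and a small $\rho$. For $1\le s\le3$ let $\mathcal D_s$ be the complex domain
\[
|\mu-\mu_0|<sh,\qquad|k|<sh,\qquad|x-x_*|<s\rho,\qquad\|\zeta\|<\rho.
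\]
All fields are independent of $\alpha$. For a vector $U$ put
\[
|U|=\max\{|U^x|,\ |U^\alpha|,\ |U^\mu|/\rho,\ |U^k|/\rho,\ \|U^\zeta\|/\rho\},
\]
and let $|U|_s$ be the supremum over $\mathcal D_s$. Here $U^\zeta$ includes the $\bar\zeta$ component. In this appendix $C$ does not depend on $\rho$, while $C_\rho$ may. Neither depends on $x_*$, $h$, $W$ or the constant $K$ below.

\medskip\noindent\emph{1. The linear equation.} Let $\Pi$ keep the non-invariant Taylor terms of degree at most $r-1$ in $(\zeta,\bar\zeta)$. By Cauchy's formula $|\Pi U|_s\le C|U|_s$. Put $\omega_0=2\cosh\mu_0$. Let $\Lambda$ act as $i(\Delta-\omega_0)$ on $\zeta$, as $-i(\Delta-\omega_0)$ on $\bar\zeta$, and as zero on $y$. Define
\[
\mathcal L\chi=\Lambda\chi-D\chi\cdot\Lambda Z.
\]

Consider a term of bidegree $(a,a')$ in one component of $\chi$. Let $l=a+a'$ for a $y$ component and $l=a+a'+1$ otherwise. On such terms $\mathcal L=i\sigma\omega_0+\mathcal L'$, where $\sigma$ is an integer with the parity of $l$, and $\sigma=0$ exactly for invariant terms. The operator $\mathcal L'$ applies $\Delta$ in each of the $l$ places, so its norm on multilinear maps is at most $2l$.

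On the range of $\Pi$ we have $\sigma\ne0$ and $l\le r$. If $l$ is odd, then $2l\le2(r-1)<\omega_0$. If $l$ is even, then $|\sigma|\ge2$ and $2l\le2r<2\omega_0$. In both cases a Neumann series inverts $\mathcal L$. By homogeneity in $\zeta$,
\begin{equation}
|\mathcal L^{-1}\Pi U|_s\le C|U|_s.\tag{B.1}
\end{equation}

\noindent\emph{2. The iteration.} On the range of $\Pi$ define
\[
\mathcal T\phi=\phi-\mathcal L^{-1}\Pi X^\phi.
\]
Since $\Pi X_0=0$, we have $|\mathcal T0|_3\le BW$ with $B=B(\rho)$. Put $\delta=Kh$. We claim that, for suitable $\rho$ and $K\ge1$ and all small $h$,
\begin{equation}
|\mathcal T\phi-\mathcal T\tilde\phi|_{s-\delta}\le\tfrac12|\phi-\tilde\phi|_s\qquad\text{if }|\phi|_s,\ |\tilde\phi|_s\le4BW.\tag{B.2}
\end{equation}

For $\chi$ in the range of $\Pi$, Cauchy's estimates give on $\mathcal D_{s-\delta}$
\begin{equation}
|D\chi\cdot U|\le|\chi|_s\Big(\frac{|U^\mu|+|U^k|}{h\delta}+\frac{|U^x|}{\rho\delta}+\frac{C\|U^\zeta\|}{\rho}\Big).\tag{B.3}
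\end{equation}
No shrinking is needed in $\zeta$, because the degree of $\chi$ is bounded. Since $W\le h^2$, (B.3) shows that $D\phi$ has norm at most $C_\rho(K^{-1}+h)$.

The vector $U=X\circ\Phi$ has $|U^\mu|+|U^k|\le C_\rho W$, $|U^x|\le Ch$ and $\|U^\zeta\|\le C\rho$. Hence $|D\phi\cdot U|\le C_\rho W$. For large $K$ and small $h$ it follows that
\begin{equation}
|X^\phi-X_0|_{s-\delta}\le C_\rho W.\tag{B.4}
\end{equation}

The derivative of $X^\phi$ with respect to $\phi$ in the direction $\chi$ is
\begin{equation}
(I+D\phi)^{-1}\big[(DX\circ\Phi)\,\chi-D\chi\cdot X^\phi\big].\tag{B.5}
\end{equation}
We compare it with $\mathcal L\chi$. First, by (\ref{X0}) and the weights in $|\cdot|$, the operator $DX\circ\Phi-\Lambda$ has norm at most $C\rho+C_\rho h$. Second, by (B.4), the vector $U=X^\phi-\Lambda Z$ satisfies
\[
|U^\mu|+|U^k|\le C_\rho W,\qquad|U^x|\le C_\rho h,\qquad\|U^\zeta\|\le C\rho^3+C_\rho h,
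\]
and we insert these bounds in (B.3). Together with the bound on $D\phi$, this shows that (B.5) differs from $\mathcal L\chi$ on $\mathcal D_{s-\delta}$ by at most
\[
\big(C\rho+C_\rho K^{-1}+C_\rho h\big)|\chi|_s.
\]
Choose $\rho$ small, then $K$ large, then $h_0$ small. Using (B.1) and integrating along the segment from $\tilde\phi$ to $\phi$, we obtain (B.2).

Let $\phi_0=0$ and $\phi_{j+1}=\mathcal T\phi_j$. By induction, $|\phi_{j+1}-\phi_j|_{3-j\delta}\le2^{-j}BW$ and $|\phi_{j+1}|_{3-j\delta}\le2BW$. We stop at $J=\lfloor1/\delta\rfloor$ and set $\phi=\phi_J$. Then
\[
|\Pi X^\phi|_2=|\mathcal L(\phi_J-\phi_{J+1})|_2\le C_\rho W2^{-J}.
\]
The iterates are real. They do not depend on $x_*$, because $\mathcal T$ is local in $y$. Cauchy's estimates from $\mathcal D_2$ to $\mathcal D_1$, together with (B.4), give (a). Since $X_0$ is invariant, (B.4) and the last bound give (b).

\medskip\noindent\emph{3. Proof of (c).} Let $\epsilon=\sum_n|b_n|e^{-\mu_0|n-x_*|/2}$. Near $\mathcal D_3$ we have
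\[
\|X^\zeta(y,0)\|\le CW\|bS(y)\|\le CW\epsilon.
\]
Write $\phi_j=\phi_j^\flat+\beta_j$, where $\beta_j(y)=(0,\phi_j^\zeta(y,0))$. The map $\mathrm{id}+\phi_j^\flat$ preserves the set $\zeta=0$, so its derivative is block triangular there. Hence the $\zeta$ component of $\mathcal T\phi_j^\flat$ at $\zeta=0$ is at most $C_\rho W\epsilon$. Applying (B.2) to $\phi_j$ and $\phi_j^\flat$ gives
\[
|\beta_{j+1}|_{3-j\delta}\le\tfrac12|\beta_j|_{3-(j-1)\delta}+C_\rho W\epsilon,\qquad j\ge1.
\]
Also $|\beta_1|_3\le C_\rho W\epsilon$. So $|\beta_J|_2\le2C_\rho W\epsilon$, and (c) follows on taking $x_*=x$.

\head{Appendix C}

In this appendix we derive (\ref{Ndot2}). Here $r=2$, and $[\,\cdot\,]_j$ denotes the Taylor term of degree $j$ in $(\zeta,\bar\zeta)$.

In (\ref{loop}) replace $Y$ by $[Y]_2$, and $\hat\Omega$ by its value at $(y,0)$. The error is at most $CW\|\zeta\|(e^{-c/h}+\|\zeta\|^3)$. The terms containing $[Y]_2(R_\theta Z)$, or the $y$ components of $[Y]_2(Z)$, change sign under $\theta\to\theta+\pi$ and drop out. No quadratic term in a $\zeta$ component is invariant. By (\ref{form}), what remains is
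\begin{equation}
2\re\big\langle\zeta,[(X^\phi)^\zeta]_2\big\rangle+O(W^2\|\zeta\|^3).\tag{C.1}
\end{equation}

From $X^\phi=X\circ\Phi-D\phi\cdot X^\phi$ and Proposition 2(a),
\[
X^\phi=X_0+WX_1+DX_0\cdot\phi-D\phi\cdot X_0+O(W^2/h).
\]
This holds for complex $\zeta$. Since $h\ge\sqrt W$, the remainder contributes $O(W^{3/2}\|\zeta\|^3)$ to (C.1). As $\phi$ is affine in $(\zeta,\bar\zeta)$, (\ref{X0}) shows that $X_0$ and $D\phi\cdot X_0$ have no quadratic terms.

The $\zeta$ component of $DX_0\cdot\phi$ has two quadratic terms. One comes from the variation of $\omega$. It is a real multiple of $i\zeta$ and does not contribute to (C.1). The other is the derivative of $i|\zeta|^2\Delta\zeta$ in the direction $\phi^\zeta(y,0)$, and its norm is at most $CW\|\zeta\|_\infty^2$.

It remains to treat $WX_1$. The field $X_1$ conserves $M=2\mu+M(\zeta)$, so
\[
X_1^\mu+\re\Big\langle\frac{\zeta}{1+|\zeta|^2},X_1^\zeta\Big\rangle=0.
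\]
The cubic terms of this identity give
\begin{equation}
\re\big\langle\zeta,[X_1^\zeta]_2\big\rangle=-[X_1^\mu]_3+\re\big\langle|\zeta|^2\zeta,[X_1^\zeta]_0\big\rangle.\tag{C.2}
\end{equation}
The last term is $O(\|\zeta\|_\infty^2\|\zeta\|)$.

By step 4 of Appendix~A, $X_1^\mu=D\mu(\psi)[-ib\psi]$ is a bounded analytic function of $\psi$ on a complex $\ell^\infty$ neighborhood of the soliton. It is therefore Lipschitz on a smaller one. With (A.5) this gives
\[
|X_1^\mu(y,\zeta)-X_1^\mu(y,-\zeta)|\le C\|\zeta\|_\infty
\]
for complex $\zeta$ with $\|\zeta\|\le\rho$, provided $\rho$ was chosen small. Apply this to $(z\zeta,z\bar\zeta)$ on the circle $|z|=\rho/\|\zeta\|$. Cauchy's formula for the coefficient of $z^3$ yields
\[
|[X_1^\mu]_3|\le C\|\zeta\|_\infty\|\zeta\|^2.
\]
Inserting these bounds in (C.2) and (C.1) proves (\ref{Ndot2}).

\end{document}
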